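# An exact criterion for sums of 𝒫-free misère games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Miller and Milley proved that the 𝒫-free games in a hereditary misère monoid are closed under addition if the monoid is outcome-stable, is integer-invertible and has "Property X". We show that either of the first two hypotheses suffices on its own. For universes we give a necessary and sufficient condition, and we find the largest universe satisfying it. We also find the largest universe containing the blocking games in which all 𝒫-free games are invertible. It properly contains the blocking universe but has the same monoid of values.

## 1. Introduction

### Conventions

Games are short partizan game forms under misère play: a player with no move on their turn wins. The outcome of $G$ is $o(G)\in\{\mathscr L,\mathscr N,\mathscr P,\mathscr R\}$, its conjugate is $\overline G$, and its *rank* is the height of its game tree. Put $1=\{0\mid\cdot\}$. For $k\in\mathbb Z$, let $[k]$ be the sum of $k$ copies of $1$ if $k\ge0$, and of $-k$ copies of $\overline1$ if $k<0$.

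A game counts as a subposition of itself. It is *𝒫-free* if no subposition has outcome $\mathscr P$. We write $\operatorname{pf}(\mathcal A)$ for the set of 𝒫-free members of $\mathcal A$.

A *hereditary monoid* is a nonempty set of games closed under options and sums. A *universe* is also closed under conjugation, and under forming $\{\mathcal S\mid\mathcal S'\}$ from nonempty finite subsets $\mathcal S,\mathcal S'$. We write $G\ge_{\mathcal A}H$ if $o(G+X)\ge o(H+X)$ for all $X\in\mathcal A$, and $\equiv_{\mathcal A}$ for the associated equivalence. A game $G\in\mathcal A$ is *$\mathcal A$-invertible* if $G+H\equiv_{\mathcal A}0$ for some $H\in\mathcal A$.

A *Left end* is a game with no Left option. It is *blocked* if each Right option either is a blocked Left end or has a blocked Left end as a Left option. Right ends are treated symmetrically. The *blocking universe* $\mathcal B$ consists of the games in which every end subposition is blocked.

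A monoid $\mathcal A$ is *integer-invertible* if $1,\overline1\in\mathcal A$ and $1+\overline1\equiv_{\mathcal A}0$. It is *outcome-stable* if the following statements and their mirror images hold for all $G,H\in\operatorname{pf}(\mathcal A)$:

- if $o(G)=o(H)=\mathscr L$, then $o(G+H)=\mathscr L$;
- if $o(G)=\mathscr L$ and $o(H)=\mathscr N$, then Left wins $G+H$ moving first.

*Property X* is a technical condition, recalled at the end of Section 3.

### Previous results

Milley and Renault [MR] proved that the 𝒫-free dead-ending games are closed under addition, and that up to equivalence they are the invertible elements of the dead-ending universe. The strongest generalisation we know of is the following.

**Theorem** (Davies, Miller and Milley [DMM, Theorem 3.19]). *If a hereditary monoid $\mathcal A$ is outcome-stable, is integer-invertible and has Property X, then $\operatorname{pf}(\mathcal A)$ is closed under addition.*

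They deduced that $\operatorname{pf}(\mathcal B)$ is closed under addition and consists of $\mathcal B$-invertible games, and they describe $\mathcal B$ as the largest known universe of this kind. Davies and Milley [DM] proved conversely that every $\mathcal B$-invertible game is equivalent to a member of $\operatorname{pf}(\mathcal B)$.

### New results

**Theorem A.** *Let $\mathcal A$ be a hereditary monoid.*

1. *If $\mathcal A$ is integer-invertible, then $\operatorname{pf}(\mathcal A)$ is closed under addition. Moreover, $\mathcal A$ is automatically outcome-stable and has Property X.*
2. *If $\mathcal A$ is outcome-stable, then $\operatorname{pf}(\mathcal A)$ is closed under addition.*

The theorem of [DMM] allows Siegel's augmented forms [S], and we prove A(1) in that generality. The other main results concern ordinary forms.

Let $\mathcal T$ be the set of 𝒫-free games in which every Left end subposition $X$ and every Right end subposition $Y$ satisfy
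$$o(X+\overline1)=\mathscr L,\qquad o(Y+1)=\mathscr R.$$
Let $\mathcal W$ be the set of games all of whose 𝒫-free subpositions lie in $\mathcal T$.

**Theorem B.**

1. *The set $\mathcal T$ is closed under addition and properly contains $\operatorname{pf}(\mathcal B)$. Every additively closed set of 𝒫-free games that contains the 𝒫-free dead-ending games is a subset of $\mathcal T$. In particular, $\mathcal T$ is a maximal additively closed set of 𝒫-free games.*
2. *The set $\mathcal W$ is a universe. For every universe $\mathcal U$, the following are equivalent:*
   - *(a) $\operatorname{pf}(\mathcal U)$ is closed under addition;*
   - *(b) $\mathcal U$ is outcome-stable;*
   - *(c) $o(X+\overline1)=\mathscr L$ for every 𝒫-free Left end $X\in\mathcal U$;*
   - *(d) $\mathcal U\subseteq\mathcal W$.*

In Sections 3 and 4 we define an explicit universe $\mathcal G\supsetneq\mathcal B$ of *guarded* games, with $\operatorname{pf}(\mathcal G)=\mathcal T$. Let $V=\{\cdot\mid0,1\}$, which is a blocking game.

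**Theorem C.** *Every $G\in\mathcal T$ satisfies $G+\overline G\equiv_{\mathcal G}0$. For every universe $\mathcal U$ containing $V$, the following are equivalent:*

- *(a) $1$ is $\mathcal U$-invertible;*
- *(b) every member of $\operatorname{pf}(\mathcal U)$ is $\mathcal U$-invertible;*
- *(c) a member of $\mathcal U$ is $\mathcal U$-invertible if and only if it is $\mathcal U$-equivalent to a member of $\operatorname{pf}(\mathcal U)$;*
- *(d) $\mathcal U\subseteq\mathcal G$.*

*When these hold, the partially ordered monoids $\mathcal U/{\equiv_{\mathcal U}}$ and $\mathcal B/{\equiv_{\mathcal B}}$ are isomorphic.*

Section 7 lists the consequences for the open problems of [DMM].

Our method replaces the case analysis of tipping points in [MR, DMM] by two inequalities for sums. They are modelled on Milnor's inequalities for scoring games [Mi], and they also hold for games that are not 𝒫-free.

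## 2. Two integer invariants

In Sections 2 and 3, games may be augmented. We need only the following facts about augmented forms.

- A position is *Left end-like* if it is a Left end or carries a Left tombstone.
- Left wins moving first exactly when the position is Left end-like or she has an option that she wins moving second.
- A sum is Left end-like exactly when both summands are.

The same holds for Right. For ordinary forms, read "end" for "end-like".

**Lemma 2.1** ([DMM, Lemma 3.3]). *If $G$ is 𝒫-free, then so is $G+[k]$.*

*Proof.* By symmetry, iteration and passing to subpositions, it suffices to show that $o(G+1)\ne\mathscr P$. We claim, by induction, that if Left wins $G+1$ moving first (second), then she wins $G$ moving first (second).

Moving first, her winning move is either to $G$, which then has outcome $\mathscr L$, or to some $G^L+1$, and then $G^L$ is a winning move in $G$. If she wins moving second, then $G$ is not Right end-like, and she wins each $G^R+1$, hence each $G^R$, moving first. This proves the claim.

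So if Left wins $G+1$ moving second, she also wins it moving first, by moving to $G$. ∎

Define two predicates recursively.

- $F(G)$ holds if $G$ is Left end-like or $S(G^L)$ holds for some $G^L$.
- $S(G)$ holds if $F(G)$ holds, $G$ is not Right end-like, and $F(G^R)$ holds for all $G^R$.

Informally, they say that Left wins moving first or second even if Right may pass. The recursion for $F$ is the one used in [DM] to test whether a game is Left $\mathcal B$-strong.

By induction, $F(G)$ implies that Left wins $G$ moving first, and $S(G)$ implies $o(G)=\mathscr L$. For 𝒫-free $G$, both converses hold by the same induction, because every winning Left move is to a position of outcome $\mathscr L$.

Now define integers $a,b,\alpha,\beta$ recursively by
$$a(G)=\max\bigl(\{\beta(G^L)-1\}\cup\{0\text{ if }G\text{ is Left end-like}\}\bigr),$$
$$b(G)=\min\bigl(\{\alpha(G^R)+1\}\cup\{0\text{ if }G\text{ is Right end-like}\}\bigr),$$
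$$(\alpha,\beta)=\begin{cases}(\max(a,b),\ b)&\text{if }a\ge0,\\ (a,\ \min(a,b))&\text{if }a<0.\end{cases}$$
Here $G^L$ and $G^R$ range over all options, so both sets are nonempty. For example, $\alpha([k])=\beta([k])=-k$.

Directly from the definition, $\beta\le\alpha$, $a\le\alpha$ and $\beta\le b$. Also $\alpha\ge0$ if and only if $a\ge0$, and
$$\beta(G)\ge m\iff b(G)\ge m\ \text{ and }\ a(G)\ge\min(0,m).\tag{1}$$

**Lemma 2.2.** *For every game $G$ and every $k\in\mathbb Z$,*
$$F(G+[k])\iff k\le\alpha(G),\qquad S(G+[k])\iff k<\beta(G).$$

*Proof.* Use induction on $G$. Write $F_k,S_k$ for the two predicates, and put $a=a(G)$, $b=b(G)$. The induction hypothesis for the options of $G$ turns the definitions into
$$F_k\iff k\le a\ \text{ or }\ (k\ge1\text{ and }S_{k-1}),$$
$$S_k\iff F_k\ \text{ and }\ k<b\ \text{ and }\ (k\ge0\text{ or }F_{k+1}).$$
Thus $F_k\iff k\le a$ for $k\le0$, and $S_k\iff k<\min(a,b)$ for $k<0$.

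If $a<0$, then $F_0$ fails. Hence $S_0,F_1,S_1,\dots$ fail in turn, as required.

If $a\ge0$, then $F_k$ holds for all $k\le0$, and $S_k\iff k<b$ for $k\le0$. For $1\le k<b$, the predicate $S_{k-1}$ implies $F_k$ and then $S_k$. So $S_k\iff k<b$ for all $k$. It follows that $F_k\iff k\le\max(a,b)$. ∎

**Corollary 2.3.** *Let $G$ be 𝒫-free. Left wins $G+[k]$ moving first if and only if $k\le\alpha(G)$. Right wins it moving first if and only if $k\ge\beta(G)$. In particular,*
$$o(G)=\mathscr L\iff\beta(G)\ge1,\qquad o(G)=\mathscr R\iff\alpha(G)\le-1,$$
*and*
$$\alpha(\overline G)=-\beta(G),\qquad \beta(\overline G)=-\alpha(G).\tag{2}$$

*Proof.* The first statements follow from Lemmas 2.1 and 2.2. For (2), note that $\overline G+[k]$ is the conjugate of $G+[-k]$. ∎

For 𝒫-free games, then, $\alpha$ and $\beta$ are signed versions of the tipping points of [MR, DMM].

## 3. Guarded games and the sum inequalities

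**Definition.** A game $G$ is *Left-guarded* if every Left end-like subposition $X$ either satisfies $\beta(X)\ge0$ or has an option $X^L$ with $\beta(X^L)\ge1$. It is *guarded* if both $G$ and $\overline G$ are Left-guarded.

An ordinary form is therefore Left-guarded exactly when $\beta(X)\ge0$ for each Left end subposition $X$.

**Lemma 3.1.** *Let $G$ be Left-guarded. If $\beta(G)<0$ or $\beta(G)<\alpha(G)$, then some Left option satisfies $\beta(G^L)=\alpha(G)+1$.*

*Proof.* Either hypothesis gives $\alpha(G)=a(G)$. Suppose no option attains the maximum defining $a(G)$. Then $G$ is Left end-like, $a(G)=0$, and every $\beta(G^L)\le0$. Guardedness gives $\beta(G)\ge0=\alpha(G)$, which contradicts either hypothesis. ∎

**Theorem 3.2.** *If $G$ and $H$ are Left-guarded, then*
$$\beta(G+H)\ge\beta(G)+\beta(H),\tag{3}$$
$$\alpha(G+H)\ge\alpha(G)+\beta(H).\tag{4}$$

*Proof.* We prove both inequalities, for all ordered pairs, by induction on the sum of the ranks. Put $m=\beta(G)+\beta(H)$. To prove (3), we check the two conditions in (1).

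For each $G^R$, induction gives
$$\alpha(G^R+H)+1\ge\alpha(G^R)+1+\beta(H)\ge b(G)+\beta(H)\ge m,$$
and likewise for each $G+H^R$. If $G+H$ is Right end-like, then so are $G$ and $H$, and $m\le b(G)+b(H)\le0$. Hence $b(G+H)\ge m$.

Next we show that $a(G+H)\ge\min(0,m)$. Up to exchanging $G$ and $H$, there are three cases.

- Suppose $\beta(G)<0$. The option $G^L$ from Lemma 3.1 gives $a(G+H)\ge\beta(G^L+H)-1\ge\alpha(G)+\beta(H)\ge m$.
- Suppose $\beta(G),\beta(H)\ge0$ and $G$ is not Left end-like. By (1), $a(G)\ge0$, so some $\beta(G^L)\ge1$. Then $a(G+H)\ge\beta(G^L+H)-1\ge0$.
- Suppose both games are Left end-like. Then so is their sum, and $a(G+H)\ge0$.

This proves (3).

If $\alpha(G)=\beta(G)$, then (4) follows from (3), since $\alpha\ge\beta$. Otherwise, the option from Lemma 3.1 gives $\alpha(G+H)\ge\beta(G^L+H)-1\ge\alpha(G)+\beta(H)$. ∎

**Theorem 3.3.** *If $G$ and $H$ are guarded and 𝒫-free, then $G+H$ is 𝒫-free and*
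$$\beta(G)+\beta(H)\le\beta(G+H)\le\alpha(G)+\beta(H)\le\alpha(G+H)\le\alpha(G)+\alpha(H).\tag{5}$$
*In particular, such pairs satisfy the conditions of outcome-stability.*

*Proof.* Let $t=\alpha(G)+\beta(H)$. By (4) and (2),
$$\alpha(G+H)\ge t,\qquad \alpha(\overline{G+H})\ge\alpha(\overline H)+\beta(\overline G)=-t.$$
One of $t$ and $-t$ is nonnegative, so some player wins $G+H$ moving first. Every subposition of $G+H$ is a sum of the same kind, so $G+H$ is 𝒫-free.

We may now apply (2) to $G+H$. Inequalities (3) and (4), for $(G,H)$ and for $(\overline H,\overline G)$, give (5).

If $o(G)=o(H)=\mathscr L$, then $\beta(G+H)\ge2$. If the outcomes are $\mathscr L$ and $\mathscr N$, then $\alpha(G+H)\ge1$. The mirror statements follow by conjugation. ∎

**Proof of Theorem A(1).** Let $X\in\operatorname{pf}(\mathcal A)$ be Left end-like. Left wins $X$ moving first, so she wins $X+1+\overline1$ moving first. This sum is not Left end-like, so she has a winning move.

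If the move is to $X+\overline1$, then $\beta(X)\ge0$ by Corollary 2.3. If it is to $X^L+1+\overline1$, then she wins $X^L$ moving second, because $X^L\in\mathcal A$. In that case $\beta(X^L)\ge1$.

The mirror argument applies to Right. Hence every member of $\operatorname{pf}(\mathcal A)$ is guarded, and Theorem 3.3 gives closure and outcome-stability.

Property X [DMM, Definition 3.16] requires $o(G+H)=\mathscr N$ for certain pairs $G,H\in\operatorname{pf}(\mathcal A)$ of outcome $\mathscr N$. Up to exchanging $G$ and $H$, all these pairs satisfy $o(G+1)=\mathscr R$ and $o(H+\overline1)=\mathscr L$. For any such pair $\alpha(G)=\beta(H)=0$, so (5) gives $\beta(G+H)\le0\le\alpha(G+H)$. Thus $o(G+H)=\mathscr N$. ∎

## 4. The exact criterion

From now on all games are ordinary forms. A Left end subposition of a sum is a sum of Left ends. By (3), sums of Left-guarded games are therefore Left-guarded. Let $\mathcal G$ be the set of guarded games.

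**Proposition 4.1.** *The set $\mathcal G$ is a universe containing $\mathcal B$, and $\operatorname{pf}(\mathcal G)=\mathcal T\supsetneq\operatorname{pf}(\mathcal B)$.*

*Proof.* We have just seen closure under sums. Closure under options and conjugation is immediate. Forming $\{\mathcal S\mid\mathcal S'\}$ from nonempty sets creates no new end. So $\mathcal G$ is a universe, and Corollary 2.3 gives $\operatorname{pf}(\mathcal G)=\mathcal T$.

We show by induction that a blocked Left end $X$ has $\beta(X)\ge0$. Each $X^R$ either is a Left end or has a Left option with $\beta\ge0$. In both cases $\alpha(X^R)\ge-1$. Since $a(X)=0$, we get $\beta(X)=b(X)\ge0$. Hence $\mathcal B\subseteq\mathcal G$.

For strictness, put $Z=\{\overline1\mid1\}$, $Y=\{Z\mid1\}$ and $X=\{\cdot\mid Y\}$. Their outcomes are $\mathscr N,\mathscr R,\mathscr N$, and their pairs $(\alpha,\beta)$ are $(0,0),(-1,-1),(0,0)$. So $X\in\mathcal T$. But $X$ is not blocked, because neither $Y$ nor $Z$ is a Left end. ∎

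For $n\ge1$, let $H_n=\{\overline1\mid[-n]\}$. This is a dead-ending member of $\mathcal T$ with outcome $\mathscr L$ and $\beta(H_n)=n+1$.

**Lemma 4.2.** *Let $G$ be 𝒫-free but not guarded. Then $G$ or $\overline G$ has a subposition $X$ of outcome $\mathscr N$ such that $o(X+H_n)=\mathscr P$ for all large $n$.*

*Proof.* Take an unguarded subposition $X$ of least rank. After conjugating if necessary, $X$ is a Left end with $\beta(X)<0$, and all its options are guarded. By Corollary 2.3, both $X$ and $X+\overline1$ have outcome $\mathscr N$.

Left's only move in $X+H_n$ is to $X+\overline1$, and it loses. Right's move to $X+[-n]$ loses, because that game is a Left end. His other moves are to games $X^R+H_n$. By (4), $\alpha(X^R+H_n)\ge\alpha(X^R)+n+1$, so these also lose when $n$ is large. ∎

**Proof of Theorem B.** (1) Closure and strict containment follow from Theorem 3.3 and Proposition 4.1. If $G\notin\mathcal T$ is 𝒫-free, Lemma 4.2 shows that some $G+H_n$ or $G+\overline{H_n}$ has a subposition of outcome $\mathscr P$. This gives the remaining assertions.

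(2) The set $\mathcal W$ is clearly closed under options and conjugation. Let $G,H\in\mathcal W$, and let $G'+H'$ be a 𝒫-free subposition of $G+H$. Both $G'$ and $H'$ are subpositions of $G'+H'$, so they are 𝒫-free. They therefore lie in $\mathcal T$, and so does $G'+H'$. Hence $G+H\in\mathcal W$.

If a game $\{\mathcal S\mid\mathcal S'\}$ formed from nonempty subsets of $\mathcal W$ is 𝒫-free, then its options lie in $\mathcal T$, and so does the game itself. Thus $\mathcal W$ is a universe.

Since $\mathcal U$ is closed under options and conjugation, each of (c) and (d) says that $\operatorname{pf}(\mathcal U)\subseteq\mathcal T$. This implies (a) and (b) by Theorem 3.3.

Suppose instead that $\operatorname{pf}(\mathcal U)\not\subseteq\mathcal T$. A nonzero 𝒫-free game has $1$ or $\overline1$ as a subposition, because the only other game of rank one is $*=\{0\mid0\}$, of outcome $\mathscr P$. So $\mathcal U$ contains every $H_n$. By Lemma 4.2, both (a) and (b) fail. ∎

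## 5. Outcome-stability alone suffices

A hereditary monoid need not contain the games $H_n$, or even both of $1$ and $\overline1$. So Theorem A(2) needs a different argument.

**Proof of Theorem A(2).** If $\operatorname{pf}(\mathcal A)\subseteq\mathcal T$, apply Theorem 3.3. Otherwise, choose an unguarded $Y\in\operatorname{pf}(\mathcal A)$ of least rank. Its proper subpositions lie in the monoid $\mathcal T\cap\mathcal A$.

After conjugating $\mathcal A$ if necessary, $Y$ is a Right end with $\beta(\overline Y)<0$, that is, $\alpha(Y)\ge1$. Then $\beta(Y)=b(Y)=0$. Since $Y\neq0$, it is not a Left end, so it is Left-guarded. Write $mY$ for the sum of $m$ copies of $Y$.

*Step 1: $\alpha(mY)\ge m$ for all $m\ge0$.* We prove by induction on a Left-guarded game $K$ that
$$\alpha(K)\ge0\implies\alpha(K+Y)\ge\alpha(K)+1,\tag{6}$$
$$\beta(K)\ge1\implies\beta(K+Y)\ge\beta(K)+1.\tag{7}$$

If $\alpha(K)=\beta(K)$, then (6) follows from (4) applied to $(Y,K)$. Otherwise, Lemma 3.1 gives an option with $\beta(K^L)=\alpha(K)+1\ge1$. By (7) for $K^L$,
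$$\alpha(K+Y)\ge\beta(K^L+Y)-1\ge\alpha(K)+1.$$

For (7), note that $b(K)\ge1$. So $K$ is not a Right end, and every $\alpha(K^R)\ge0$. The Right options of $K+Y$ are the games $K^R+Y$, so (6) gives $b(K+Y)\ge b(K)+1\ge\beta(K)+1$. Also $\beta(K+Y)\ge1$ by (3), so $a(K+Y)\ge0$. Now (7) follows from (1).

Applying (6) to $K=0,Y,2Y,\dots$ completes the step.

*Step 2: every $mY$ is 𝒫-free, with outcome $\mathscr N$.* We show by induction on $m$ that $o(mY+Z)\ne\mathscr P$ for all $Z\in\mathcal T\cap\mathcal A$. The case $m=0$ is trivial.

Let $m\ge1$. Each proper subposition of $mY$ has the form $jY+Z'$ with $j<m$ and $Z'\in\mathcal T\cap\mathcal A$, so its outcome is not $\mathscr P$. The game $mY$ itself is a Right end with $\alpha(mY)\ge0$, so it has outcome $\mathscr N$. Hence $mY\in\operatorname{pf}(\mathcal A)$.

If $o(Z)=\mathscr R$, then Right wins $mY+Z$ moving first, by outcome-stability. Otherwise $\alpha(Z+mY)\ge\alpha(Z)+\beta(mY)\ge0$, and Left wins moving first.

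*Step 3: $\overline1\in\mathcal A$, and every member of $\operatorname{pf}(\mathcal A)$ of outcome $\mathscr R$ is a Right end.* Call $K\in\operatorname{pf}(\mathcal A)$ *exceptional* if it has outcome $\mathscr R$ and is not a Right end.

No exceptional $K$ is Left-guarded. If one were, then for large $m$ every $K^R$ would satisfy $\alpha(mY+K^R)\ge m+\beta(K^R)\ge0$. Right would then lose $mY+K$ moving first, contradicting Step 2 and outcome-stability.

It follows that $1\notin\mathcal A$. Indeed, $Y$ has an option $Y^L\in\mathcal T$ of outcome $\mathscr L$, and this option is not a Right end. If $1\in\mathcal A$, then $Y^L+[n]$ is guarded and exceptional for large $n$. Since $Y$ is a nonzero 𝒫-free game, we conclude that $\overline1\in\mathcal A$.

Now suppose $K$ is exceptional, of least rank. It is not Left-guarded, so it has a Left end subposition $X$ with $\beta(X)=b(X)<0$. Thus $\alpha(X^R)\le-2$ for some $X^R$. By Lemma 2.1 and Corollary 2.3, $X^R+\overline1$ is exceptional.

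The rank of $X^R+\overline1$ is at most that of $X$. Moreover $X\ne K$, because a Left end cannot have outcome $\mathscr R$. This contradicts the choice of $K$.

*Step 4: closure.* Suppose closure fails. Choose $G,H\in\operatorname{pf}(\mathcal A)$ of least total rank with $o(G+H)=\mathscr P$. All proper subpositions of $G+H$ then lie in $\operatorname{pf}(\mathcal A)$. By Step 3:

(†) Left wins moving first in every proper subposition of $G+H$ that is not a Right end.

We prove two statements by simultaneous induction, for subpositions $G'$ of $G$ and $H'$ of $H$, neither of which has outcome $\mathscr R$.

- (i) Left wins $G'+H'$ moving first.
- (ii) If one of $G',H'$ has outcome $\mathscr L$, then Left wins $G'+H'$ moving second.

For (i), either both games are Left ends, or one has a Left option of outcome $\mathscr L$ and (ii) applies after that move. For (ii), say $o(G')=\mathscr L$, so that $G'$ is not a Right end. Left wins after a move to $G'^R+H'$ by (i), and after a move to $G'+H'^R$ by (†).

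Left loses $G+H$ moving first, so by (i) we may assume $o(H)=\mathscr R$. Right also loses moving first, so outcome-stability forces $o(G)=\mathscr L$. By (ii), every $H^L$ has outcome $\mathscr R$, since otherwise $G+H^L$ would be a winning move for Left.

Now consider $H+\overline1\in\operatorname{pf}(\mathcal A)$. Right wins moving first by moving to $H$. If Left starts, she must move to some $H^L+\overline1$, and Right wins by moving to $H^L$. So $H+\overline1$ is exceptional, contradicting Step 3. ∎

## 6. Invertibility

A game $G$ is *Left $\mathcal U$-strong* if Left wins $G+X$ moving first for every Left end $X\in\mathcal U$. *Right $\mathcal U$-strong* is defined symmetrically. We use three published results.

**Comparison theorem** [LNS, Theorem 4]. For games $G,H$ in a universe $\mathcal U$, we have $G\ge_{\mathcal U}H$ if and only if all of the following hold.

- (C1) For each $G^R$, either $G^R\ge_{\mathcal U}H^R$ for some $H^R$, or $G^{RL}\ge_{\mathcal U}H$ for some $G^{RL}$.
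- (C2) For each $H^L$, either $G^L\ge_{\mathcal U}H^L$ for some $G^L$, or $G\ge_{\mathcal U}H^{LR}$ for some $H^{LR}$.
- (C3) If $H$ is a Left end, then $G$ is Left $\mathcal U$-strong.
- (C4) If $G$ is a Right end, then $H$ is Right $\mathcal U$-strong.

**Conjugate property** [DY, Theorem 3.7]. If $\mathcal U$ is a universe and $G$ is $\mathcal U$-invertible, then $G+\overline G\equiv_{\mathcal U}0$.

**Invertible blocking games** [DM]. A game in $\mathcal B$ is $\mathcal B$-invertible if and only if it is $\mathcal B$-equivalent to a member of $\operatorname{pf}(\mathcal B)$.

The game $V=\{\cdot\mid0,1\}$ lies in $\mathcal T$ and has $\alpha(V)=\beta(V)=0$. By (5), each multiple $nV$ is a Left end in $\mathcal T$ with $\alpha=\beta=0$. Right's move from $nV$ to $(n-1)V$ will serve as a pass.

**Lemma 6.1.** *Let $G\in\mathcal G$ have rank $r$.*

1. *If $\alpha(G)\ge0$, then $G$ is Left $\mathcal G$-strong.*
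2. *If $\alpha(G)<0$ and $n\ge r$, then Left loses $G+nV$ moving first.*
3. *If $\beta(G)\le0$ and $n\ge r+1$, then Right wins $G+nV$ moving first.*

*Proof.* For a Left end $X\in\mathcal G$, we have $\alpha(G+X)\ge\alpha(G)+\beta(X)\ge\alpha(G)$. This proves part 1. We prove parts 2 and 3 together by induction on $r$.

In part 2, $a(G)<0$. So $G$ is not a Left end, and every $\beta(G^L)\le0$. Left must move to some $G^L+nV$, and part 3 applies to $G^L$.

In part 3, (1) gives $a(G)<0$ or $b(G)\le0$. This leaves three cases.

- If $a(G)<0$, Right moves to $G+(n-1)V$ and wins by part 2 for $G$.
- If some $\alpha(G^R)<0$, he moves to $G^R+nV$ and wins by part 2 for $G^R$.
- If $G$ is a Right end, then $\alpha(\overline{nV}+\overline G)\ge\alpha(\overline{nV})+\beta(\overline G)\ge0$, so he again wins moving first. ∎

**Proposition 6.2.** *Every $G\in\mathcal T$ satisfies $G+\overline G\equiv_{\mathcal G}0$.*

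*Proof.* We follow the argument used for $\mathcal B$ in [DMM, §4.1]. The game $G+\overline G$ is self-conjugate and lies in $\mathcal T$, so it has outcome $\mathscr N$. By Lemma 6.1 it is Left $\mathcal G$-strong.

This gives (C3) for the comparison $G+\overline G\ge_{\mathcal G}0$. Condition (C1) holds by induction, as Left can mirror any Right move. Conditions (C2) and (C4) are trivial. Conjugation gives the reverse inequality. ∎

**Proposition 6.3.** *Every integer-invertible hereditary monoid $\mathcal A$ containing $V$ and $\overline V$ is a subset of $\mathcal G$.*

*Proof.* Otherwise, take an unguarded $X\in\mathcal A$ of least rank. By symmetry, we may assume that $X$ is a Left end with an option $X^R\in\mathcal G$ such that $\alpha(X^R)\le-2$.

By Lemma 2.2, $F(X^R+\overline1)$ fails, so $\alpha(X^R+\overline1)<0$. By Lemma 6.1, Left loses $X^R+\overline1+nV$ moving first for some $n$.

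Left wins the Left end $X+nV\in\mathcal A$ moving first. In $X+nV+1+\overline1$, however, her only move is to $X+nV+\overline1$, and Right wins by replying to $X^R+nV+\overline1$. This contradicts $1+\overline1\equiv_{\mathcal A}0$. ∎

It remains to show that the extra forms in $\mathcal G$ give no new values.

**Lemma 6.4.** *If $Z\in\mathcal G$, $\beta(Z)\ge0$ and $n\ge\operatorname{rank}Z$, then $Z\ge_{\mathcal G}nV$.*

*Proof.* Use induction on $Z$. Condition (C2) is vacuous. Conditions (C3) and (C4) follow from Lemma 6.1(1), since $\alpha(Z)\ge0$ and $\alpha(\overline{nV})=0$.

For (C1), take any $Z^R$. Then $n\ge1$ and $\alpha(Z^R)\ge-1$. If $\beta(Z^R)\ge0$, induction gives $Z^R\ge_{\mathcal G}(n-1)V$, and $(n-1)V$ is a Right option of $nV$. Otherwise, Lemma 3.1 gives an option with $\beta(Z^{RL})=\alpha(Z^R)+1\ge0$, and $Z^{RL}\ge_{\mathcal G}nV$ by induction. ∎

**Proposition 6.5.** *Let $\mathcal U$ be a universe with $V\in\mathcal U\subseteq\mathcal G$. The inclusion induces an isomorphism of partially ordered monoids $\mathcal U/{\equiv_{\mathcal U}}\to\mathcal G/{\equiv_{\mathcal G}}$. It maps the classes containing a 𝒫-free form onto the classes containing a 𝒫-free form.*

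*Proof.* By Lemma 6.1, a guarded game is Left $\mathcal U$-strong exactly when $\alpha\ge0$. The same holds with $\mathcal G$ in place of $\mathcal U$, and symmetrically for Right. By the comparison theorem and induction, $\ge_{\mathcal U}$ and $\ge_{\mathcal G}$ agree on $\mathcal U$.

It remains to construct, for each $G\in\mathcal G$, a game $\widehat G\in\mathcal U$ with $\widehat G\equiv_{\mathcal G}G$ that is 𝒫-free whenever $G$ is. We use the standard device of adding an end-reversible option (cf. [S]).

Put $U_n=nV+\overline1\in\mathcal U\cap\mathcal T$. By (5), $\beta(U_n)=1$. Let $\widehat0=0$, and for $G$ of rank $n\ge1$ let
$$\widehat G=\begin{cases}\{U_n\mid\widehat{G^R}\}&\text{if }G\text{ is a Left end},\\ \{\widehat{G^L}\mid\overline{U_n}\}&\text{if }G\text{ is a Right end},\\ \{\widehat{G^L}\mid\widehat{G^R}\}&\text{otherwise},\end{cases}$$
where $G^L$ and $G^R$ range over all options. Both option sets are nonempty, so $\widehat G\in\mathcal U$.

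We prove $\widehat G\equiv_{\mathcal G}G$ by induction. If $G$ is not an end, this is immediate from the comparison theorem. If $G$ is a nonzero Left end, matching the options leaves only two conditions to check.

- Condition (C3) for $\widehat G\ge_{\mathcal G}G$ holds because $\alpha(\widehat G)\ge\beta(U_n)-1=0$.
- Condition (C2) for $G\ge_{\mathcal G}\widehat G$ holds because $nV$ is a Right option of $U_n$, and $G\ge_{\mathcal G}nV$ by Lemma 6.4.

Right ends are symmetric.

Finally, each subposition of $\widehat G$ is either a subposition of some $U_j$ or $\overline{U_j}$, or is $\widehat K$ for a subposition $K$ of $G$. Since $o(\widehat K)=o(K)$, the game $\widehat G$ is 𝒫-free whenever $G$ is. ∎

**Proof of Theorem C.** The first assertion is Proposition 6.2. The implications (c)⇒(b)⇒(a) are trivial. The conjugate property and Proposition 6.3 give (a)⇒(d).

Assume (d), and apply Proposition 6.5 to both $\mathcal U$ and $\mathcal B$. This gives an isomorphism $\mathcal U/{\equiv_{\mathcal U}}\cong\mathcal B/{\equiv_{\mathcal B}}$ under which the classes containing 𝒫-free forms correspond. An isomorphism of monoids preserves invertibility, so (c) follows from the characterisation of invertible blocking games. ∎

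## 7. Consequences and limits

**Open problems of [DMM].**

- *Problem 3.22* asks whether Property X is needed. By Theorem A, it is not.
- *Problem 5.1* asks for the maximal additively closed sets of 𝒫-free games. Among ordinary forms, $\mathcal T$ is the only one containing the 𝒫-free dead-ending games.
- *Problem 5.1* also asks whether the 𝒫-free games of a universe can form a monoid without all being invertible. They can, and $\mathcal W$ is an example. It contains $V$ and the unguarded game $\{\cdot\mid[2],*\}$, so $1$ is not $\mathcal W$-invertible by Theorem C.
- *Problem 5.2* asks for the monoids that are maximal subject to the hypotheses of their theorem. By Theorem A(1) and Propositions 6.2 and 6.3, among ordinary forms $\mathcal G$ is the only one containing $\mathcal B$.
- *Problem 5.4* asks whether $\mathcal B$ is maximal among universes whose 𝒫-free games form a group. It is not: the unique maximal such universe above it is $\mathcal G$. By Proposition 6.5, however, $\mathcal B$ already contains a representative of every value of $\mathcal G$.

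**Limits.** Heredity cannot be dropped from Theorem A(2). Take $X$ and $H_n$ as in Lemma 4.2, and let $G=\{X,H_n\mid\cdot\}$. The only 𝒫-free members of $\{0,G,2G,\dots\}$ are $0$ and $G$, and both have outcome $\mathscr N$. This monoid is vacuously outcome-stable, but $G+G$ is not 𝒫-free.

The equivalences in Theorem B(2) do not extend from universes to all hereditary monoids. Renault [R] showed that the hereditary monoid generated by $\{\cdot\mid[2]\}$ and its conjugate has no $\mathscr P$-position, although $\{\cdot\mid[2]\}\notin\mathcal T$. So there are maximal additively closed sets of 𝒫-free games other than $\mathcal T$. We do not classify those, nor the maximal universes for Problem 5.4 that omit $V$.
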